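# Optimal one-shot distributed regression in high dimensions with unknown covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regression dataset is split over several machines, and each machine may send one message to a center. How accurately can the center estimate the coefficients? Dobriban and Sheng found the limiting risk of the best weighted sum of local ridge estimators when the dimension $p$ is proportional to the sample size. We find the limiting risk of the best of *all* one-shot protocols that send $o(p^2)$ bits. The features are Gaussian, and their covariance has a general spectrum and unknown eigenvectors.

**Decoupling for general covariance:** The optimal risk is given by an explicit operator formula with one term per machine. It is attained by adding local spectral shrinkage estimators, and can be strictly smaller than the risk of optimally tuned and weighted ridge.

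**Infinite-worker limit:** When all local samples are small, any spread in the limiting spectrum creates an error floor that more data cannot remove.

We also obtain the exact minimax risk for fixed coefficients, and an algorithm that approaches the random-effects optimum without knowing the spectrum.

## 1 Introduction

Data held at different sites often cannot be pooled. One-shot methods are then attractive: every site summarizes its data once, and a center combines the summaries.

For linear regression, Dobriban and Sheng [6] analyzed the estimator $\sum_i\omega_i\hat\beta_i(\lambda_i)$, where $\hat\beta_i(\lambda_i)$ is a local ridge estimator and $\omega_i$ is a scalar. Their main theorem gives its limiting risk under optimal weights, for a general feature covariance $\Sigma$, and leads to their WONDER algorithm. For $\Sigma=I$ they also found the optimal penalties, a formula that decouples over the machines, and a positive efficiency in the limit of infinitely many machines.

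Two questions remain when $\Sigma$ is general and unknown.

1. What is the smallest risk of any one-shot method, with arbitrary messages and arbitrary processing at the center?
2. Which estimator attains it?

We answer both for Gaussian designs and subquadratic communication. Our findings are as follows.

1. **An exact optimum.** Each machine contributes an operator $J_i$ acting on functions of the population eigenvalue. The optimal risk is $\langle 1,(I+\sum_iJ_i)^{-1}1\rangle$. The number of machines may grow, and the signal variance may vary across the eigenspaces of $\Sigma$.
2. **Weights should depend on the sample eigenvalue.** In the model of [6], each machine should compute its locally optimal ridge estimator and reweight it along its own sample eigenvectors. Scalar weights are strictly suboptimal for every two-point spectrum.
3. **The budget is sharp.** In that model, $\delta p^2$ bits give a strictly smaller risk for every $\delta>0$.
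4. **The favorable infinite-worker limit is special to isotropic features.** For every nondegenerate spectrum, the efficiency of every subquadratic protocol in this limit tends to zero as $\lim p/n\to0$.

Section 2 gives finite sample results and Section 3 the main theorem. Section 4 treats special cases and minimaxity, and Section 5 the algorithm. Proofs are in Section 6. We consider estimation error throughout, and our lower bounds use Gaussianity.

### 1.1 Related work

Averaging of local estimators is studied in [7, 13, 19]. Besides [6], the closest work is by Lecoiu, Mukherjee and Sur [9]. In a spiked covariance model, they find the local spectral rules that minimize prediction risk under linear aggregation. For one machine and a general spectrum, optimal spectral filters are studied in [9, 12, 17]. These results optimize within a class of spectral estimators. Our lower bound allows any protocol.

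Communication lower bounds for distributed estimation, such as [3, 4, 8], identify rates rather than constants. Arjevani and Shamir [2] showed that one-round optimization of worst-case quadratics needs order $p^2$ bits. Their idea, that a short message cannot describe how a matrix acts on a direction unknown to the sender, also underlies our Lemma 6.2.

Our formula uses the eigenvector overlap law of Ledoit and Péché [10]. Lemma 6.1 is an averaged form of the eigenvector estimates obtained from local laws in [5, 11]. We give a direct proof that needs no regularity of the limiting spectrum.

## 2 Finite sample results

Machine $i=1,\dots,m$ holds $n_i\ge1$ samples, and $n=\sum_i n_i$. The model is
$$
Y_i=X_i\beta+\varepsilon_i,\qquad \text{rows of }X_i\sim N(0,\Sigma/p),\quad \varepsilon_i\sim N(0,\tau I/p),\quad \beta\sim N(0,a(\Sigma)/p). \tag{2.1}
$$
All rows, noises and $\beta$ are independent given $\Sigma=O\Lambda O^\top$. The diagonal matrix $\Lambda$ has entries in a fixed interval $[t_-,t_+]\subset(0,\infty)$, and the orthogonal matrix $O$ is unknown. The function $a$ is positive and Lipschitz on $[t_-,t_+]$.

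The case $a\equiv1$, $\tau=\alpha^{-2}$ is the Gaussian version of the model in [6], with noise level $\sigma^2$ and signal-to-noise ratio $\alpha^2$. We have divided their $X$, $\beta$ and $Y$ by $\sqrt p$, $\sigma\alpha$ and $\sigma\alpha\sqrt p$. To return to their units, multiply every risk below by $\sigma^2\alpha^2$.

In a *one-shot protocol*, machine $i$ sends a message $M_i\in\{0,1\}^{B_i}$ computed from $(X_i,Y_i)$. The center computes $\hat\beta$ from $M=(M_1,\dots,M_m)$. Everyone may use shared randomness and may know $\Lambda$, $a$, $\tau$ and the sample sizes. The cost is $B=\sum_iB_i$ and the risk is $\mathbb E\|\hat\beta-\beta\|^2$.

Write $X,Y,\varepsilon$ for the pooled quantities, and set
$$
S_i=X_i^\top X_i,\qquad S=\sum_iS_i,\qquad z_i=X_i^\top\varepsilon_i/\tau,\qquad [A,A']=AA'-A'A .
$$

**Proposition 2.1 (Two identities and an information inequality).** *Let $O$ be Haar distributed, $h$ Lipschitz, and $u$ a polynomial.*

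1. $\mathbb E\big[\beta-a(\Sigma)\sum_iz_i\mid\Sigma,X,Y\big]=0$.
2. *There is a matrix $\Psi=\Psi(\Sigma,\beta)$ with $\|\Psi\|_F\le C\|\beta\|^2$ such that*
$$\mathbb E\big[\,[h(\Sigma),S]+\Psi\mid X,\beta,\varepsilon\big]=0.$$
3. *For any deterministic protocol, $\Delta_j=\mathbb E[u(S_j)\mid\Sigma,\beta,M]-\mathbb E[u(S_j)\mid\Sigma]$ satisfies*
$$\mathbb E\|\Delta_j\|_F^2\le C(B_j/p+e^{-p}).$$

*The constants depend only on $h,u,a,t_\pm$ and an upper bound for $n/p$.*

The proof is in Section 6.1. Part 2 is where ignorance of $O$ enters. The mean of each $S_j$ commutes with $h(\Sigma)$, so part 3 will let us remove all machines but one from the commutator. This is why the center cannot use the other machines' knowledge of $O$ to correct a given machine's estimate.

## 3 Asymptotics under linear random-effects models

**Assumption 1.** As $p\to\infty$:

1. The spectral distribution of $\Lambda$ converges weakly to $H$.
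2. There is a fixed number $k\ge0$ of *large* machines, with $n_i/p\to c_i\in(0,\infty)$ for $i\le k$.
3. The remaining *small* machines, if any, satisfy $\max_{j>k}n_j/p\to0$ and $\sum_{j>k}n_j/p\to c_0\in[0,\infty)$.

The setting of [6] is $m=k$, with aspect ratios $\gamma_i=1/c_i$.

We recall some random matrix theory. For $i\le k$ and $z\in\mathbb C^+$, let $\zeta_i(z)$ be the unique solution in $\mathbb C^+$ of the Marchenko–Pastur equation
$$
z=\zeta\Big(c_i-\int\frac{t\,dH(t)}{t-\zeta}\Big). \tag{3.1}
$$
It extends analytically to $\mathbb C\setminus[0,\infty)$ and is negative for $z<0$. Rubio and Mestre [14] show that $(S_i-z)^{-1}$ has the deterministic equivalent $(\zeta_i/z)(\Sigma-\zeta_i)^{-1}$. That is, the trace of their difference against any deterministic matrices of bounded trace norm tends to zero almost surely.

For $t\in[t_-,t_+]$, the function $\zeta_i/[z(t-\zeta_i)]$ is the Stieltjes transform of a probability measure $K_i(t,\cdot)$. These measures are supported in a common bounded interval of $[0,\infty)$, and
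$$
\int\frac{x\,K_i(t,dx)}{x-z}=\frac{t}{t-\zeta_i(z)}. \tag{3.2}
$$
Let $T\sim H$, and let $\hat T_i$ have law $K_i(T,\cdot)$ given $T$. The law $F_i$ of $\hat T_i$ is the limiting spectral distribution of $S_i$. Define
$$
K_iu(t)=\mathbb E[u(\hat T_i)\mid T=t],\qquad K_i^*h(x)=\mathbb E[h(T)\mid\hat T_i=x].
$$
We use three standard facts. The first two follow by integrating the deterministic equivalent over a large circle. They are uniform in $O$ by rotation invariance.

* **(R1)** For a polynomial $u$, $K_iu$ is a polynomial, and $\mathbb E[u(S_i)\mid\Sigma]-(K_iu)(\Sigma)\to0$ in operator norm.
* **(R2)** We have $p^{-1}\operatorname{tr}[h(\Sigma)u(S_i)]\to\mathbb E[h(T)u(\hat T_i)]$ in probability. Here $h$ is continuous, and $u$ is continuous or the indicator of an interval with positive endpoints.
* **(R3)** [10, 15] The function $\zeta_i$ has continuous boundary values on $(0,\infty)$ from $\mathbb C^+$. On $\{x>0\}$, the law of $(T,\hat T_i)$ is
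$$\frac{t\operatorname{Im}\zeta_i(x)}{\pi x\,|t-\zeta_i(x)|^2}\,dH(t)\,dx,$$
with density zero where $\operatorname{Im}\zeta_i(x)=0$. In particular, $F_i$ has no atoms in $(0,\infty)$.

Give $L^2(H)$ the inner product $\langle g,h\rangle_a=\mathbb E[a(T)g(T)h(T)]$. Put $\rho=\mathbb ET$ and $\rho_a=\mathbb E[Ta(T)]$, and define
$$
P_ih=K_i\Big(\frac{x\,K_i^*(ah)}{x\,K_i^*a+\tau}\Big),\qquad J_i=P_i(I-P_i)^{-1},\qquad J_0h(t)=\frac{t\,\langle t,h\rangle_a}{\rho(\rho_a+\tau)} .
$$
Each $P_i$ is self-adjoint and positive semidefinite, with norm less than one (Section 6.2). Finally, let
$$
\mathcal M=\Big(I+\sum_{i=1}^kJ_i+c_0J_0\Big)^{-1},\qquad R(a)=\langle1,\mathcal M1\rangle_a. \tag{3.3}
$$

**Theorem 3.1 (Optimal risk over all one-shot protocols, general unknown covariance).** *Consider model (2.1) under Assumption 1.*

1. *Every sequence of protocols with $B=o(p^2)$ satisfies*
$$\liminf_{p\to\infty}\ \mathbb E\|\hat\beta-\beta\|^2\ge R(a)$$
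*when $O$ is Haar distributed, and hence also for the worst-case $O$.*
2. *If $B/(mp)\to\infty$, there are protocols using at most $B$ bits whose risk tends to $R(a)$, uniformly in $O$.*

*In part 2, machine $i$ sends a quantized version of $f_i(S_i)X_i^\top Y_i$, and the center adds these vectors. With $r=\mathcal M1$ and $w_i=(I-P_i)^{-1}r$, the $f_i$ are polynomial approximations to*
$$
f_i^*(x)=\frac{K_i^*(aw_i)(x)}{x\,K_i^*a(x)+\tau}\quad(1\le i\le k),\qquad f_0^*=\frac{\langle t,r\rangle_a}{\rho(\rho_a+\tau)}\quad\text{(all small machines)}. \tag{3.4}
$$

The proof occupies Sections 6.2–6.4. The theorem identifies $R(a)$ as the exact optimal risk throughout the range $mp\ll B\ll p^2$.

For $a\equiv1$, the optimal filter is
$$f_i^*(x)=\frac{\mathbb E[w_i(T)\mid\hat T_i=x]}{x+\tau}.$$
The denominator gives the locally optimal ridge estimator, and the numerator replaces WONDER's scalar weight.

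The condition $B=o(p^2)$ cannot be relaxed.

**Proposition 3.2 (A quadratic budget helps).** *Let $a\equiv1$ and $m=k\ge2$. There is $\kappa>0$ such that, for each $\delta\in(0,1)$, some protocols using at most $\delta p^2$ bits have risk at most $R(1)-\kappa\delta+o(1)$, uniformly in $O$.*

The proof is in Section 6.5. We do not determine the exact risk at this budget.

## 4 Special cases and minimax optimality

### 4.1 Decoupling and comparison with weighted ridge

Suppose $m=k$. If machine $i$ works alone, its risk operator is $\mathcal M^{(i)}=I-P_i$. Therefore (3.3) reads
$$
\mathcal M^{-1}=\sum_{i=1}^k(\mathcal M^{(i)})^{-1}-(k-1)I .
$$
For $H=\delta_1$ and $a\equiv1$, the operators are scalars, and this is the decoupling formula of [6]. Decoupling thus holds for every spectrum once risks are replaced by risk operators.

WONDER uses filters $\omega_i/(x+\lambda_i)$. This restriction already loses accuracy for the simplest anisotropic spectra.

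**Proposition 4.1 (Scalar weights are strictly suboptimal).** *Let $a\equiv1$ and $m=k\ge2$, and let $H$ be supported on exactly two points. The infimum, over all weights and positive penalties, of the limiting risk of $\sum_i\omega_i\hat\beta_i(\lambda_i)$ is strictly larger than $R(1)$.*

The proof is in Section 6.6.

### 4.2 The infinite-worker limit

When all machines are small, (3.3) inverts a rank-one perturbation of the identity. The Sherman–Morrison formula gives the following.

**Corollary 4.2 (Infinite-worker limit).** *If $a\equiv1$, $k=0$ and $p/n\to\gamma\in(0,\infty)$, then*
$$
R(1)=1-\frac{\rho^2}{\mathbb ET^2+\gamma\rho(\rho+\tau)}\ >\ \frac{\operatorname{Var}T}{\mathbb ET^2}.
$$

For comparison, a center that knew $\Sigma$ could output $(n\Sigma/p)^{-1}X^\top Y$. By (6.1) below, its limiting risk is $\gamma(\rho+\tau)\mathbb E[1/T]$. Centralized ridge is the Bayes estimator, so it does at least as well.

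Hence, if $\operatorname{Var}T>0$, the efficiency of every $o(p^2)$-bit protocol relative to centralized ridge tends to zero as $\gamma\to0$. For $\Sigma=I$, WONDER has efficiency at least $1/(1+\alpha^2)$ for all $\gamma$ [6].

### 4.3 Exact minimax risk

We now let $\beta$ be fixed and arbitrarily aligned with $\Sigma$. For a tuple $f=(f_0,f_1,\dots,f_k)$ consisting of a number and $k$ functions, put $u_i(x)=xf_i(x)$ and
$$
\begin{aligned}
r_f(t)&=1-\sum_{i=1}^kK_iu_i(t)-c_0f_0t,\\
V_f(t)&=r_f(t)^2+\sum_{i=1}^k\big[K_i(u_i^2)-(K_iu_i)^2\big](t)+c_0\rho f_0^2\,t,\\
\|f\|^2&=\sum_{i=1}^k\int xf_i(x)^2\,dF_i(x)+c_0\rho f_0^2 .
\end{aligned}\tag{4.1}
$$

**Theorem 4.3 (Minimax risk for fixed coefficients).** *In addition to Assumption 1, suppose that $\max_l\operatorname{dist}(\Lambda_{ll},\operatorname{supp}H)\to0$, and that $\int(s-t)^{-2}dH(s)=\infty$ for every $t\in\operatorname{supp}H$. If $mp\ll B\ll p^2$, then*
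$$
\inf_{\text{protocols}}\ \sup_{O,\ \|\beta\|\le1}\mathbb E\|\hat\beta-\beta\|^2\ \longrightarrow\ \sup_{a:\ \mathbb Ea(T)<1}R(a)=\inf_{f\text{ polynomial}}\Big\{\max_{t\in\operatorname{supp}H}V_f(t)+\tau\|f\|^2\Big\}.
$$

The proof is in Section 6.7. The condition on $H$ holds for finitely supported spectra, and for densities bounded below on a support made of finitely many intervals. Theorem 3.1 does not need it.

## 5 An algorithm that does not use the spectrum

Let $a\equiv1$. The filters (3.4) depend on $H$, but the center can learn them from the messages. The algorithm extends the view in [6] of optimal weighting as a regression of $\beta$ on the local estimators. Related data-driven filters for one machine appear in [9, 12].

**Algorithm 1 (Distributed ridge with $d$ penalties per machine).**

1. For $l=1,\dots,d$, each large machine sends the vector $(S_i+lI)^{-1}X_i^\top Y_i$ and the number $p^{-1}\operatorname{tr}[S_i(S_i+lI)^{-1}]$.
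2. If $c_0>0$, each small machine sends $X_j^\top Y_j$ and $p^{-1}\operatorname{tr}S_j$. The center sums these over $j>k$ into one vector and one number.
3. The center collects the vectors as the columns of $\Theta$ and the numbers as the entries of $v$. It outputs $\hat\beta=\Theta(\Theta^\top\Theta)^\dagger v$.

In the units of [6], the last formula is multiplied by $\sigma^2\alpha^2$. This is the only model parameter needed, and a consistent estimate of it suffices.

**Theorem 5.1 (Adaptation to the spectrum).** *Under Assumption 1, $\|\hat\beta-\beta\|^2$ converges in probability to a constant $R_d$, and $R_d\downarrow R(1)$ as $d\to\infty$. This remains true after quantization to any budget with $B/(mp)\to\infty$. If $m=k$, it also holds for $X_i=Z_i\Sigma^{1/2}/\sqrt p$, where the entries of the $Z_i$ are i.i.d., standardized, and have a finite moment of some order above eight.*

The proof is in Section 6.8.

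## 6 Appendix

Constants $C$ do not depend on $p$. Since $n=O(p)$, we have $m=O(p)$. We repeatedly use the Gaussian bound
$$\mathbb P\big(\|X\|>\sqrt{t_+}\,(1+\sqrt{n/p}+s)\big)\le e^{-ps^2/2}.$$
It bounds all moments of $\max_i\|X_i\|\le\|X\|$, and supplies the uniform integrability needed below.

### 6.1 Proof of Proposition 2.1

**Part 1.** Given $(\Sigma,X,Y)$, the vector $\beta$ is Gaussian. The gradient of its log-density is $p\,(\sum_iz_i-a(\Sigma)^{-1}\beta)$, and this gradient has conditional mean zero.

**Part 2.** Let $o_l$ be the columns of $O$, and $t_l=\Lambda_{ll}$. Write $S_{jl}=o_j^\top So_l$ and $\beta_l=o_l^\top\beta$. Given $(X,\beta,\varepsilon)$, the density of $O$ with respect to Haar measure is
$$\varrho(O)\propto\exp\Big(-\frac p2\sum_l\big[S_{ll}/t_l+\beta_l^2/a(t_l)\big]\Big).$$
Rotating the columns $o_j,o_l$ in their own plane preserves both Haar measure and the matrix $\Omega_{jl}=o_jo_l^\top-o_lo_j^\top$. Differentiating $\int\Omega_{jl}\varrho\,dO$ along this rotation gives
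$$
\mathbb E\Big[\Big\{\Big(\frac1{t_j}-\frac1{t_l}\Big)S_{jl}+\Big(\frac1{a(t_j)}-\frac1{a(t_l)}\Big)\beta_j\beta_l\Big\}\Omega_{jl}\ \Big|\ X,\beta,\varepsilon\Big]=0 .
$$
Multiply by the bounded factor $(h(t_j)-h(t_l))/(t_j^{-1}-t_l^{-1})$, taken to be zero if $t_j=t_l$, and sum over $j<l$. The first terms sum to $[h(\Sigma),S]$. The second terms define $\Psi$, whose entries in the basis $(o_l)$ are bounded by $C|\beta_j\beta_l|$.

**Part 3.** Let $\mathcal G=\sigma(\Sigma,\beta,M)$. Given $(\Sigma,\beta)$, the local datasets are independent. They remain independent given $\mathcal G$, and the conditional law of the $j$th depends only on $(\Sigma,\beta,M_j)$.

The matrix $Z=\sqrt p\,X_j\Sigma^{-1/2}$ is standard Gaussian and independent of $(\Sigma,\beta)$. Its law given $\mathcal G$ has expected relative entropy $I(Z;M_j\mid\Sigma,\beta)\le B_j\log2$ with respect to the standard Gaussian law.

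Talagrand's inequality [18] states that $W_2^2(\mu,N(0,I))\le2\,\mathrm{KL}(\mu\,\|\,N(0,I))$. Applied conditionally, it yields a standard Gaussian $Z'$, independent of $\mathcal G$, with $\mathbb E\|Z-Z'\|_F^2\le2B_j\log2$.

Form $S_j'$ from $Z'$ as $S_j$ is formed from $Z$. Then $\Delta_j=\mathbb E[u(S_j)-u(S_j')\mid\mathcal G]$. On the event $\|Z\|,\|Z'\|\le L\sqrt p$,
$$\|u(S_j)-u(S_j')\|_F^2\le C\|Z-Z'\|_F^2/p.$$
For a large constant $L$, the complement contributes $O(e^{-p})$. Jensen's inequality finishes the proof. ∎

### 6.2 Proof of Theorem 3.1, part 2

**The risk of a spectral estimator.** Let $f$ be a polynomial tuple as in (4.1), and put $f_j\equiv f_0$ for $j>k$. Define
$$b_f=\sum_{i\le m}f_i(S_i)X_i^\top Y_i,\qquad U_i=S_if_i(S_i),\qquad\bar U_i=\mathbb E[U_i\mid\Sigma].$$
Then $\beta-b_f=(I-\sum_iU_i)\beta-\tau\sum_if_i(S_i)z_i$. By independence,
$$\mathbb E\Big[\big(I-\sum_iU_i\big)^2\,\Big|\,\Sigma\Big]=\big(I-\sum_i\bar U_i\big)^2+\sum_i\big(\mathbb E[U_i^2\mid\Sigma]-\bar U_i^2\big).$$
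For large machines use (R1). For small ones use the Gaussian moment identities
$$
\mathbb E[S_j\mid\Sigma]=\frac{n_j}p\Sigma,\qquad\mathbb E\Big[\Big(S_j-\frac{n_j}p\Sigma\Big)^2\,\Big|\,\Sigma\Big]=\frac{n_j}{p^2}\big(\Sigma^2+\Sigma\operatorname{tr}\Sigma\big). \tag{6.1}
$$
The noise contributes $(\tau/p)\sum_i\mathbb E\operatorname{tr}[S_if_i(S_i)^2]\to\tau\|f\|^2$. Hence, uniformly in $O$ and $\beta$,
$$
\mathbb E\big[\|b_f-\beta\|^2\mid\Sigma,\beta\big]=\beta^\top V_f(\Sigma)\beta+\tau\|f\|^2+o(1)(1+\|\beta\|^2). \tag{6.2}
$$
Averaging over $\beta$, and treating the inner product with $\beta$ in the same way, gives
$$
\mathbb E\|b_f-\beta\|^2\to Q_a(f):=\int V_f\,a\,dH+\tau\|f\|^2,\qquad\mathbb E\langle\beta,\beta-b_f\rangle\to\langle1,r_f\rangle_a. \tag{6.3}
$$

**Minimization.** Let $\mathcal F$ be the Hilbert space of tuples with the norm in (4.1), ignoring $f_0$ if $c_0=0$. Each $F_i$ has compact support. So polynomial tuples are dense in $\mathcal F$, and $Q_a$ extends to a continuous quadratic functional whose quadratic part is at least $\tau\|f\|^2$.

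The gradient of $Q_a$ is $-2D(f)$, where, with $w_{i,f}=r_f+K_iu_i$,
$$
D_i(f)=K_i^*(a\,w_{i,f})-(xK_i^*a+\tau)f_i,\qquad D_0(f)=\langle t,r_f\rangle_a/\rho-(\rho_a+\tau)f_0. \tag{6.4}
$$
Next,
$$\langle g,P_ih\rangle_a=\int\frac{x\,K_i^*(ag)\,K_i^*(ah)}{xK_i^*a+\tau}\,dF_i .$$
Since $(K_i^*(ah))^2\le K_i^*a\cdot K_i^*(ah^2)$ and $xK_i^*a$ is bounded, $P_i$ is self-adjoint and positive semidefinite with $\|P_i\|<1$.

For the tuple $f^*$ in (3.4), we have $K_iu_i^*=P_iw_i=J_ir$ and $f_0^*t=J_0r$. Therefore $r_{f^*}=r$, $w_{i,f^*}=w_i$ and $D(f^*)=0$.

The constant and linear parts of $Q_a$ are $\langle1,1\rangle_a$ and $-2\langle1,1-r_f\rangle_a$. At the minimizer, the quadratic part therefore equals $\langle1,1-r\rangle_a$. It follows that
$$
Q_a(f^*)=\langle1,r\rangle_a=R(a),\qquad Q_a(f)\ge R(a)+\tau\|f-f^*\|^2. \tag{6.5}
$$

**Quantization.** We use unbiased random rounding, as in [1]. Fix $\eta\in(0,1]$. To encode $v\in\mathbb R^p$ with $\|v\|\le p$, round $\|v\|$ up to a positive multiple $N$ of $p^{-2}$. Then round the coordinates, independently and without bias, to adjacent multiples of $\eta N/\sqrt p$.

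The resulting integer vector has $\ell_1$ norm at most $p(1+1/\eta)$, so $O(p\log(2/\eta))$ bits suffice. Each coordinate error has variance at most $\eta^2N^2/p$.

If $\|v\|>p$, send zero. We only encode polynomially many vectors, whose norms have bounded moments of every order. This truncation therefore has an $o(1)$ effect in $L^2$.

By (6.1), $\sum_i\mathbb E\|f_i(S_i)X_i^\top Y_i\|^2=O(1)$. Quantizing the summands of $b_f$ thus adds at most $C\eta^2+o(1)$ to the risk, and costs $O(mp\log(2/\eta))$ bits. Let $\eta\to0$ and $f\to f^*$ along a diagonal sequence. ∎

### 6.3 An eigenvector lemma

Fix a large machine and drop its index, so that in this subsection $X$ and $S$ are local. Let $(x_l,v_l)$ be the eigenpairs of $S$. For continuous $h$, define
$$
W_{jl}=v_j^\top h(\Sigma)v_l,\qquad\nu_p=\mathbb E\,\frac1p\sum_{j,l}W_{jl}^2\,\delta_{(x_j,x_l)} .
$$
Both marginals of $\nu_p$ are at most $\|h\|_\infty^2$ times the expected spectral distribution of $S$. So every subsequence has a further subsequence converging weakly and in moments. The marginals of the limit are at most $\|h\|_\infty^2F$.

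**Lemma 6.1.** *Let $\nu$ be such a limit, and let $\nu_\Delta(A)=\nu\{(x,x):x\in A\}$. Then $d\nu_\Delta\le(K^*h)^2\,dF$ on $(0,\infty)$.*

*Proof.* The measure $\nu_p$ does not depend on $O$, so take $O$ Haar distributed. Pass to a subsequence along which the measures defined with $\Sigma^{-1}$ in place of $h(\Sigma)$ also converge, to $\nu'$.

Given $X$, the matrix $O$ has density $\varrho\propto\exp(-\frac p2\operatorname{tr}\Sigma^{-1}S)$. Fix an interval $A$ of length $\eta$ with positive endpoints. Let $N$ be the number of eigenvalues in $A$. All indices below range over these eigenvalues, and $W=(W_{jl})$ is the corresponding $N\times N$ block.

Put $E_{jl}=v_jv_l^\top-v_lv_j^\top$, and let $\partial_{jl}$ be the derivative along $O\mapsto e^{sE_{jl}}O$ at $s=0$. Then
$$\partial_{jl}W=[E_{jl},W],\qquad\partial_{jl}\log\varrho=-p(x_j-x_l)\,v_j^\top\Sigma^{-1}v_l .$$
Write $\nabla=(\partial_{jl})_{j<l}$ and $\mathcal L=\sum_{j<l}\partial_{jl}^2$. On the block,
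$$\sum_{j<l}E_{jl}^2=-(N-1)I,\qquad\sum_{j<l}E_{jl}WE_{jl}=W-(\operatorname{tr}W)I.$$
Therefore $\mathcal LW=-2NW+2(\operatorname{tr}W)I$. For a fixed matrix $G$, we also have
$$|\nabla\langle G,W\rangle|^2\le2\|[G,W]\|_F^2\le8\|h\|_\infty^2\|G\|_F^2 .$$

Let $\theta(x,y)=e^{-(x-y)^2/s}$ with $s>0$, write $\theta_{jl}=\theta(x_j,x_l)$, and set $\Phi=\sum_{j,l}\theta_{jl}W_{jl}^2$. The preceding formulas give
$$
\mathcal L\Phi=-4N\Phi+4(\operatorname{tr}W)^2+2\sum_{j,l}\theta_{jl}|\nabla W_{jl}|^2,\qquad|\nabla W_{jl}|^2\le C,\qquad|\nabla\Phi|^2\le CN .
$$
Integration by parts for Haar measure gives $\mathbb E[\mathcal L\Phi+\nabla\log\varrho\cdot\nabla\Phi\mid X]=0$. By Cauchy–Schwarz,
$$
\mathbb E[N\Phi]\le\mathbb E(\operatorname{tr}W)^2+C\,\mathbb E\sum_{j,l}\theta_{jl}+Cp\,(\mathbb EN)^{1/2}\Big(\mathbb E\sum_{j,l}(x_j-x_l)^2(v_j^\top\Sigma^{-1}v_l)^2\Big)^{1/2}.
$$
Divide by $p^2$ and let $p\to\infty$. By (R2), $N/p\to F(A)$ and $p^{-1}\operatorname{tr}W\to\int_AK^*h\,dF$ in probability. These two quantities and $\Phi/p$ are bounded. The boundary of $A\times A$ is null for $\nu$ and $\nu'$.

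Now let $s\downarrow0$. The middle term vanishes because $F$ has no atoms in $A$. With $\omega(A)=\nu'\{(x,y)\in A^2:x\ne y\}$, we obtain
$$
F(A)\,\nu_\Delta(A)\le F(A)\int_A(K^*h)^2\,dF+C\eta\sqrt{F(A)\,\omega(A)}. \tag{6.6}
$$

Partition a compact interval $A_0\subset(0,\infty)$ of length $\ell$ into intervals $A$ of length $\eta$, and fix $\delta>0$. The intervals with $F(A)<\delta\eta$ carry total $\nu_\Delta$-mass at most $C\delta\ell$. For the others, divide (6.6) by $F(A)$, sum, and apply Cauchy–Schwarz. This gives
$$
\nu_\Delta(A_0)\le\int_{A_0}(K^*h)^2\,dF+C\delta\ell+C\sqrt{\ell/\delta}\ \ \nu'\{0<|x-y|\le\eta\}^{1/2}.
$$
The last term vanishes as $\eta\to0$, because $\nu'$ is finite and the sets decrease to the empty set. Then let $\delta\to0$. ∎

### 6.4 Proof of Theorem 3.1, part 1

Let $O$ be Haar distributed. By conditioning on the shared randomness, we may assume that the protocol is deterministic. For a random vector $v$, define the seminorm
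$$\|v\|_M=\big(\mathbb E\|\mathbb E[v\mid M]\|^2\big)^{1/2}.$$
Conditioning on more than $M$ can only increase it. Call $v$ *negligible* if $\|v\|_M\to0$.

We will prove that, for every polynomial tuple $f$,
$$
\limsup_{p\to\infty}\|\beta-b_f\|_M\le\sqrt{(k+1)/\tau}\ \|D(f)\|. \tag{6.7}
$$
This implies the theorem. Indeed, the best estimator is $\hat\beta=\mathbb E[\beta\mid M]$, which has bounded second moment. Hence
$$
\begin{aligned}
\mathbb E\|\beta-\hat\beta\|^2&\ge2\,\mathbb E\langle\beta-\hat\beta,\beta-b_f\rangle-\mathbb E\|\beta-b_f\|^2\\
&\ge2\,\mathbb E\langle\beta,\beta-b_f\rangle-\mathbb E\|\beta-b_f\|^2-C\|\beta-b_f\|_M .
\end{aligned}
$$
By (6.3) and (6.7), the lower limit is at least $2\langle1,r_f\rangle_a-Q_a(f)-C\|D(f)\|$, with $C$ independent of $f$. As $f\to f^*$, this tends to $R(a)$.

**Lemma 6.2.** *Let $B=o(p^2)$. Let $h,h_1,h_2$ be Lipschitz, and let $L,L'$ be polynomials. Let the $u_j$ belong to a fixed finite set of polynomials, and let $\mathcal I$ be any set of machines. The following vectors are negligible:*

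1. $\sum_{i\in\mathcal I}\sum_{j\ne i}h_1(\Sigma)\big(u_j(S_j)-\mathbb E[u_j(S_j)\mid\Sigma]\big)h_2(\Sigma)z_i$;
2. $L(S_i)\,[h(\Sigma),S_i]\,L'(S_i)z_i$, *for each* $i\le k$;
3. $\sum_{i>k}[h(\Sigma),S_i]\,z_i$.

*Proof.* Take $\mathcal G$ and $\Delta_j$ as in Section 6.1. Proposition 2.1(3) gives $\sum_j\mathbb E\|\Delta_j\|_F^2=o(p)$.

(1) The conditional mean given $\mathcal G$ is $\sum_{i\in\mathcal I}\sum_{j\ne i}h_1(\Sigma)\Delta_jh_2(\Sigma)\bar z_i$, where $\bar z_i=\mathbb E[z_i\mid\mathcal G]$. Given $(\Sigma,\beta)$, the pairs $(\Delta_j,\bar z_j)$ are independent and centered. So terms with different unordered pairs $\{i,j\}$ are orthogonal. Moreover,
$$\mathbb E[\bar z_i\bar z_i^\top\mid\Sigma,\beta]\preceq\mathbb E[z_iz_i^\top\mid\Sigma]=n_i\Sigma/(\tau p^2).$$
The second moment is therefore at most $Cnp^{-2}\sum_j\mathbb E\|\Delta_j\|_F^2=o(1)$.

(2) Since $\Sigma$ commutes with $h(\Sigma)$,
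$$
[h(\Sigma),S_i]=\big([h(\Sigma),S]+\Psi\big)-\Psi-\sum_{j\ne i}\Big[h(\Sigma),\,S_j-\frac{n_j}p\Sigma\Big]. \tag{6.8}
$$
Insert each of the three terms between $L(S_i)$ and $L'(S_i)z_i$.

The first has conditional mean zero given $(X,\beta,\varepsilon)$, by Proposition 2.1(2). These variables determine $M$.

The second has second moment $O(1/p)$. Indeed, $\varepsilon_i$ is independent of $(X,\Psi)$, and $\|\Psi\|_F\le C\|\beta\|^2$.

For the third, condition on $\mathcal G$ and $(X_i,\varepsilon_i)$. This replaces the sum by $[h(\Sigma),\Delta]$, where $\Delta=\sum_{j\ne i}\Delta_j$ is formed with $u(x)=x$. Orthogonality gives $\mathbb E\|\Delta\|_F^2=o(p)$. Given $\Sigma$, the pair $(X_i,\varepsilon_i)$ is independent of $\Delta$. So the second moment is at most $Cp^{-1}\mathbb E\|\Delta\|_F^2=o(1)$.

(3) Multiply (6.8) by $z_i$ and sum over $i>k$. The first two terms are handled as in (2), and the third by (1). ∎

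**Lemma 6.3.** *Let $B=o(p^2)$ and $i\le k$. For Lipschitz $h$ and polynomials $L,g$,*
$$
\limsup_{p\to\infty}\big\|L(S_i)\big(h(\Sigma)-g(S_i)\big)z_i\big\|_M^2\le\frac1\tau\int xL^2\,(K_i^*h-g)^2\,dF_i .
$$

*Proof.* Use the notation of Section 6.3, now with indices ranging over all eigenvalues. Pass to a subsequence that realizes the upper limit and along which $\nu_p\to\nu$. Let $\theta(x,y)=(1-(x-y)^2/b^2)^q$, where $q$ is a positive integer and $b$ exceeds the diameter of $\operatorname{supp}F_i$.

The polynomial $1-\theta$ is divisible by $x-y$. So the matrix with entries $(1-\theta(x_j,x_l))W_{jl}$ in the basis $(v_l)$ is a fixed finite sum of matrices $L_1(S_i)[h(\Sigma),S_i]L_2(S_i)$, with $L_1,L_2$ polynomials. By Lemma 6.2(2), we may replace $h(\Sigma)$ by the matrix with entries $\theta(x_j,x_l)W_{jl}$.

After this replacement, bound the squared seminorm by the second moment, which is
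$$
\frac1{\tau p}\,\mathbb E\sum_{j,l}L(x_j)^2x_l\big(\theta(x_j,x_l)W_{jl}-g(x_j)\mathbf 1_{j=l}\big)^2 .
$$
By (R2), this converges to
$$
\frac1\tau\Big[\int L(x)^2y\,\theta(x,y)^2\,d\nu+\int xL^2\,(g^2-2gK_i^*h)\,dF_i\Big].
$$
As $q\to\infty$, the first integral tends to $\int xL^2\,d\nu_\Delta$. The factor $x$ removes any mass at zero. So Lemma 6.1 bounds this limit by $\int xL^2(K_i^*h)^2\,dF_i$. ∎

**Proof of (6.7).** In the expression $\beta-b_f=(I-\sum_jU_j)\beta-\tau\sum_if_i(S_i)z_i$, replace $\beta$ on the right by $a(\Sigma)\sum_iz_i$. By Proposition 2.1(1), this does not change the conditional mean given $M$.

Lemma 6.2(1) then lets us replace $U_j$ by $\bar U_j$ wherever it multiplies $a(\Sigma)z_i$ with $i\ne j$. Up to a negligible vector, $\beta-b_f$ therefore equals
$$
\sum_{i\le m}A_iz_i,\qquad A_i=\Big(I-\sum_{j\ne i}\bar U_j-U_i\Big)a(\Sigma)-\tau f_i(S_i).
$$

*Large machines.* By (R1), $I-\sum_{j\ne i}\bar U_j=w_{i,f}(\Sigma)+o(1)$ in operator norm. So for any polynomials $g_1,g_2$,
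$$
A_i=\big[(aw_{i,f})(\Sigma)-g_1(S_i)\big]-u_i(S_i)\big[a(\Sigma)-g_2(S_i)\big]+(g_1-u_ig_2-\tau f_i)(S_i)+o(1).
$$
Apply Lemma 6.3 to each of the three terms, taking $h=0$ for the third. Then let $g_1\to K_i^*(aw_{i,f})$ and $g_2\to K_i^*a$ in $L^2(x\,dF_i)$. By (6.4),
$$\limsup\|A_iz_i\|_M^2\le\tau^{-1}\int xD_i(f)^2\,dF_i .$$

*Small machines.* For matrices depending on $(\Sigma,X)$, write $G_j\approx G_j'$ if $\sum_{j>k}\mathbb E\|G_j-G_j'\|_F^2=o(p)$. This implies $\mathbb E\|\sum_{j>k}(G_j-G_j')\varepsilon_j\|^2\to0$.

For continuous $h$, the entries of $X_jh(\Sigma)X_j^\top-p^{-1}\operatorname{tr}(\Sigma h(\Sigma))I$ have fourth moments $O(p^{-2})$. The squared Frobenius norm of this matrix is thus $O(n_j^2/p)$ in $L^2$. Since $\sum_{j>k}n_j^2/p=o(p)$,
$$S_jh(\Sigma)X_j^\top\approx\mathbb E[Th(T)]\,X_j^\top .$$
Apply this to the functions $1$, $a$ and $h=ar_f$. Using also $\max_{j>k}\|\bar U_j\|\to0$, we get
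$$
A_jX_j^\top\approx\big(h(\Sigma)-(\rho_a+\tau)f_0I\big)X_j^\top,\qquad[h(\Sigma),S_j]X_j^\top\approx\big(\rho\,h(\Sigma)-\langle t,r_f\rangle_aI\big)X_j^\top .
$$
Hence $A_jX_j^\top\approx\rho^{-1}[h(\Sigma),S_j]X_j^\top+D_0(f)X_j^\top$. Lemma 6.2(3) now gives
$$\limsup\Big\|\sum_{j>k}A_jz_j\Big\|_M^2\le\tau^{-1}c_0\rho\,D_0(f)^2 .$$

Combining the $k+1$ bounds by the triangle inequality proves (6.7), and with it the theorem. ∎

### 6.5 Proof of Proposition 3.2

Put $G_i(f)=I-\sum_jU_j-\tau f_i(S_i)$. Then $\mathbb E[(\beta-b_f)Y_i^\top\mid X]=p^{-1}G_i(f)X_i^\top$. For a second polynomial tuple $f^\circ$ and $y=G_i(f^\circ)X_i^\top Y_i$, it follows that
$$\mathbb E\langle\beta-b_f,y\rangle=p^{-1}\mathbb E\operatorname{tr}[G_i(f)S_iG_i(f^\circ)].$$
By (R1) and independence, this has a limit $\Gamma_i(f,f^\circ)$ that extends continuously to $\mathcal F\times\mathcal F$. On the diagonal,
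$$
\Gamma_i(f,f)=\mathbb E\Big[\hat T_i\big(w_{i,f}(T)-(\hat T_i+\tau)f_i(\hat T_i)\big)^2\Big]+c_i\sum_{j\ne i}\mathbb E\big[T\operatorname{Var}(u_j(\hat T_j)\mid T)\big].
$$

Suppose $\Gamma_i(f^*,f^*)=0$ for all $i$. Since $k\ge2$, for every $i$ the quantity $w_i(T)\hat T_i/(\hat T_i+\tau)$ is then a function of $T$ on $\{\hat T_i>0\}$. By (R3), $\hat T_i$ has no conditional atoms there, so $w_i(T)=0$ on that event. This forces $f^*=0$, hence $w_i\equiv1$, a contradiction.

So $\Gamma:=\Gamma_i(f^*,f^*)>0$ for some $i$. Fix a polynomial $f^\circ$ such that $\Gamma_i(f,f^\circ)\ge\Gamma/2$ for all $f$ near $f^*$.

Let $e_1,\dots,e_d$ be a shared Haar-random orthonormal frame, with $d=\lfloor\delta p\rfloor$. Each machine applies its own summand of $G_i(f^\circ)$ to every $e_l$ and sends the results. Machine $i$ also sends $X_i^\top Y_i$. All these vectors are quantized independently with $\eta=1$.

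The center obtains an estimate of each $e_l^\top y$ that is unbiased given the data and the frame, up to the negligible truncation. Each estimate has second moment $O(1/p)$. Let $\tilde y$ be the vector with these coordinates in the frame. Then $\mathbb E\|\tilde y\|^2\le C\delta$, and the mean of $\tilde y$ given the data is $(d/p)y$, again up to the truncation.

Consequently $b_f+s\tilde y$ has limiting risk at most $Q_1(f)-s\delta\Gamma+Cs^2\delta$ for $s>0$. Take $s=\Gamma/(2C)$. Choose $f$ close to $f^*$ and quantize $b_f$ finely, so that at most half of the gain is lost. The total cost is at most $C'\delta p^2$ for large $p$, with $C'$ independent of $\delta$. Rescaling $\delta$ completes the proof. ∎

### 6.6 Proof of Proposition 4.1

The limiting risk of weighted ridge is $Q_1(f)$ with $f_i=\omega_i/(x+\lambda_i)$; by (3.2), this is the formula of [6]. Suppose its infimum is $R(1)$. By (6.5), each $f_i^*$ is then an almost everywhere limit of such functions on $(0,\infty)$.

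Write these functions as multiples of $(1+\lambda_i)/(x+\lambda_i)$, and pass to a subsequence on which $\lambda_i$ converges in $[0,\infty]$. This shows that $f_i^*$ is rational. So is $K_i^*w_i=(x+\tau)f_i^*$.

Let $H=\pi_1\delta_{t_1}+\pi_2\delta_{t_2}$. The right side of (3.1) is a rational function $Z(\zeta)$ of degree three. If $\operatorname{Im}\zeta_i(x)>0$, then for some real $y=y(x)$,
$$(Z(s)-x)(t_1-s)(t_2-s)=c_i(s-\zeta_i)(s-\bar\zeta_i)(s-y).$$
Setting $s=t_1$ and $s=t_2$ shows that $y$ lies strictly between $t_1$ and $t_2$, so $Z(y)=x$. With (R3), the same two evaluations give
$$
\frac{\mathbb P(T=t_1\mid\hat T_i=x)}{\mathbb P(T=t_2\mid\hat T_i=x)}=\frac{\pi_1t_1|t_2-\zeta_i|^2}{\pi_2t_2|t_1-\zeta_i|^2}=\frac{t_2\,(y-t_1)}{t_1\,(t_2-y)} .
$$
If $w_i$ is not constant, $K_i^*w_i$ is therefore a nonconstant Möbius function of $y$. Then $y$ agrees with a rational function of $x$ on an infinite set. This contradicts $Z(y)=x$, since degrees multiply under composition. So every $w_i$ is constant.

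The identity $\sum_iw_i=1+(k-1)r$ shows that $r$ is constant, and hence so is $K_iu_i^*=w_i-r$. But (3.2) gives $K_iu_i^*(t)=w_it/(t-\zeta_i(-\tau))$, with $\zeta_i(-\tau)<0$. Thus every $w_i$ is zero. Then $f^*=0$ and $w_i\equiv1$, a contradiction. ∎

### 6.7 Proof of Theorem 4.3

Taking imaginary parts in (3.1) gives $\int t^2|t-\zeta_i(z)|^{-2}dH(t)<c_i$ for all $z\in\mathbb C^+$. By Fatou's lemma, compactness and the condition on $H$, the set $\zeta_i(\mathbb C^+)$ lies at positive distance from $\operatorname{supp}H$.

The imaginary parts $t\operatorname{Im}\zeta_i/|t-\zeta_i|^2$ of (3.2) are therefore comparable for all $t\in\operatorname{supp}H$, uniformly in $z$. By Stieltjes inversion, $xK_i(t,dx)\le Cx\,dF_i(x)$ for all such $t$. So $f\mapsto V_f$ extends continuously from polynomial tuples to a map $\mathcal F\to C(\operatorname{supp}H)$.

Let $\mathcal A$ be the convex set of positive Lipschitz $a$ with $\mathbb Ea(T)<1$. Since $V_f\ge0$,
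$$\sup_{a\in\mathcal A}Q_a(f)=\max_{\operatorname{supp}H}V_f+\tau\|f\|^2 .$$
Since $Q_a(0)<1$, every minimizer lies in the weakly compact ball $\{\tau\|f\|^2\le1\}$. The functional $Q_a(f)$ is convex and weakly lower semicontinuous in $f$. It is affine in $a$ and continuous for the supremum norm. Sion's minimax theorem [16] and density of polynomial tuples give the equality in the theorem.

The upper bound follows from (6.2), the absence of outlying eigenvalues of $\Lambda$, and quantization.

For the lower bound, project any estimator onto the unit ball, which does not increase its maximal risk. Under the prior (2.1) with $a\in\mathcal A$, we have $\mathbb E[(1+\|\beta\|)^2\mathbf 1_{\|\beta\|>1}]\to0$. The maximal risk is therefore at least the Bayes risk minus $o(1)$. Apply Theorem 3.1(1) and take the supremum over $a$. ∎

### 6.8 Proof of Theorem 5.1

For polynomial $f$, the loss $\|b_f-\beta\|^2$ is a fixed polynomial expression in $\beta$, $\varepsilon$, the large designs and the stacked small designs. In standard Gaussian coordinates, its squared gradient is at most $p^{-1}$ times a polynomial in $\|X\|,\|\beta\|,\|\varepsilon\|$. The Gaussian Poincaré inequality bounds its variance by $O(1/p)$.

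So the loss converges in probability to $Q_1(f)$. Uniform polynomial approximation on a bounded interval extends this to continuous filters.

It follows that the quadratic polynomial $\omega\mapsto\|\Theta\omega-\beta\|^2$ converges coefficientwise to $Q_1$ restricted to the span of the filters in Algorithm 1. The limit of $\Theta^\top\Theta$ is positive definite, because these filters are linearly independent in $\mathcal F$. The limit of $\Theta^\top\beta$ has entries $\int x(x+l)^{-1}dF_i$ and, if $c_0>0$, $c_0\rho$. This is also the limit of $v$.

The weights $(\Theta^\top\Theta)^\dagger v$ thus converge to the minimizer. The loss converges to the minimum $R_d$ of $Q_1$ over the span.

Suppose $g\in L^2(x\,dF_i)$ is orthogonal to every $1/(x+l)$, $l\ge1$. The Stieltjes transform of $gx\,dF_i$ is analytic at infinity and vanishes at $-1,-2,\dots$, so $g=0$. The union of the spans is therefore dense in $\mathcal F$, and $R_d\downarrow R(1)$.

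Quantizing the vectors with $\eta\to0$ slowly, and the scalars with $O(\log p)$ bits, perturbs $\Theta$ and $v$ by $o_P(1)$.

Finally, let $m=k$ and let the design be non-Gaussian. Given $X$, the entries of $\Theta^\top\Theta$ and $\Theta^\top\beta$ are quadratic forms in $(\beta,\varepsilon)$ with bounded operator norm. Their conditional variances are $O(1/p)$. Their conditional means are either normalized traces of bounded continuous functions of one $S_i$, or normalized traces of $S_i(S_i+lI)^{-1}S_j(S_j+l'I)^{-1}$ with $i\ne j$. By the Marchenko–Pastur theorem and the general-covariance theorem of [6, Section 3], these have the same limits as for Gaussian designs. ∎
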